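\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\sse}{\subsection}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spr}{\operatorname{spread}}

\title[O'Hara's decomposition of Young's lattice]{Exact structure and Sperner properties of O'Hara's decomposition of Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. O'Hara divided Young's lattice $L(m,n)$ into centered rank-unimodal pieces according to spread and degree. V. Dhand refined these pieces by signature and described them as poset extensions. We determine every covering relation inside these pieces, which sharpens Dhand's structure theorem and corrects one of its assertions. We then strengthen rank-unimodality to the Peck property: for all $m$, $n$ and $s$, the partitions of spread at most $s$ form a Peck subset, and so do the partitions of spread greater than $s$. Finally, we show that this strengthening does not extend to degree or signature. Some signature classes are not even Sperner, and for $n\geq 241$ and $m\geq n^2$ no symmetric chain decomposition of $L(m,n)$ refines either decomposition.
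\end{abstract}

\maketitle

\section{Introduction}

Let $L(m,n)$ be the lattice of partitions $n\geq\la_1\geq\dots\geq\la_m\geq0$, ordered by inclusion and ranked by $|\la|=\sum\la_i$. We identify it with the set $A_n(m)$ of vectors $\fa=(a_0,\dots,a_n)$ of non-negative integers with sum $m$, where $a_i$ counts the parts equal to $i$. An \emph{edge of color} $i$ is a covering relation of the form:
\[ \fa\to\fa-e_{i-1}+e_i \qquad (1\leq i\leq n). \]
Complementation of partitions is the involution $\tau$ which reverses $\fa$.

A subset $S\subset L(m,n)$ carries the induced order, and $S_i$ denotes its set of elements of rank $i$. We call $S$ \emph{Peck} if, for each $i\leq mn/2$, we have $|S_i|=|S_{mn-i}|$ and $S$ contains $|S_i|$ disjoint chains which each meet all ranks from $i$ to $mn-i$. Such a subset is centered, rank-unimodal and strongly Sperner \cite{G}. R. Stanley \cite{S} proved that $L(m,n)$ is Peck and conjectured that it has a symmetric chain decomposition. Such decompositions have been constructed for $\min(m,n)\leq 6$ \cite{Li,We,W5,W6}.

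O'Hara's combinatorial proof of rank-unimodality \cite{O} uses the level sets $U(s,r)$ of two statistics, the spread $s=\max(a_{i-1}+a_i)$ and the degree $r$. Dhand \cite{D1,D2} divided these sets into signature classes $Q_n(d_0,\dots,d_k)$ and found symmetric chain decompositions of the sufficiently generic ones. The main theorem of \cite{D2} concerns the projection:
\[ \om:Q_n(d_0,\dots,d_k)\to Q_{n-2r}(d_r,\dots,d_k). \]
It states that $\om$ is a split extension of posets with fiber $L(r,\ell)$, where $\ell=(n+2)s-2m$, and it yields a chain decomposition which exhibits rank-unimodality. It does not say which edges join different fibers, and these are the edges on which the Sperner properties depend.

In this paper we determine all of the edges. Let $B$ be the set of $\fb\in A_{n-2r}(m-rs)$ whose entries are at most $s$ and in which any two consecutive entries have sum less than $s$. For $\fb\in B$, extended by zeros on both sides, put:
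\[ t_0=0,\qquad t_{j+1}=t_j+s-b_{j-1}-b_j. \]

\sse*{Theorem A}
There is a $\tau$-equivariant bijection $(\om,\de):U(s,r)\to B\times L(r,\ell)$ under which the edges of $U(s,r)$ starting at $(\fb,\de)$ are exactly the following.
\begin{enumerate}
\item[(V)] An edge to $(\fb,\de')$, for each edge $\de\to\de'$ of $L(r,\ell)$.
\item[(H)] An edge to $(\fb',\de)$, for each edge $\fb\to\fb'$ in $B$, say of color $j$, such that $\de$ has no part in $(t_j,t_{j+1}]$.
\item[(X)] An edge for each $1\leq j\leq n-2r$ such that $t_{j+1}=t_j+1$ and $\de$ has a part in $(t_{j-1},t_j)$ but no part equal to $t_j$. If $x$ is the largest part in this interval, the edge ends at
\[ \big(\fb+(t_j-x)(e_{j-1}-e_j),\ \de'\big), \]
where $\de'$ is obtained by replacing one part $x$ with $t_{j+1}$.
\end{enumerate}

Edges of type (X) move downward in $B$. So the assertion in \cite{D2} that $\om$ is order-preserving needs a correction, which we give in Corollary \ref{Q}. The proof of rank-unimodality in \cite{D2} is not affected.

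Our second result shows that the Peck property of $L(m,n)$ survives a cut at any value of the spread. More generally, for $s,w\geq1$ define:
\[ X_{s,w}=\{\la\in L(m,n)\mid \la_i-\la_{i+s}>w \text{ for } 1\leq i\leq m-s\}. \]
Thus $X_{s,1}$ consists of the partitions of spread at most $s$.

\sse*{Theorem B}
The sets $X_{s,w}$ and $L(m,n)\setminus X_{s,w}$ are both Peck for all $m$ and $n$ if and only if $\gcd(s+1,w)=1$. In particular, $\{\spr\leq s\}$ and $\{\spr>s\}$ are always Peck.

The strongest statement one could hope for is that every signature class has a symmetric chain decomposition, since this would prove Stanley's conjecture. We use Theorem A to disprove that statement.

\sse*{Theorem C}
(1) For infinitely many $r$, the class $Q_{2r+1}(0^{r-1},3,2)$ contains an antichain which is larger than each of its ranks.

(2) If $n\geq241$ and $m\geq n^2$, then some set $U(s,r)$ and some signature class in $L(m,n)$ are not Peck. Hence no symmetric chain decomposition of $L(m,n)$ refines the decomposition of O'Hara or that of Dhand.

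We do not prove or disprove Stanley's conjecture itself. The product decomposition of $U(s,r)$ as a ranked set is due to O'Hara, and the order on its fibers is due to Dhand. Related coordinates appear in rigged configurations \cite{K} and in Warnaar's particle motions \cite{Wa}. Theorem B combines the linear algebra method of Stanley and Proctor \cite{S,P} with the ideals of Jack polynomials found by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. The $\slt$-action on these polynomials is familiar from the quantum Hall effect \cite{BH}.

The paper is organized as follows. Section \ref{marks} encodes a partition by a multiset of marks, from which its degree and its projection can be read off. Section \ref{structure} proves Theorem A, section \ref{peck} proves Theorem B, and section \ref{failure} proves Theorem C.

\section{Spread, degree, and marks}\label{marks}

We use the conventions of \cite{D2}. Let $m,n\geq1$ and let $\fa\in A_n(m)$ have spread $s$. A \emph{maximal pair} is a pair of consecutive entries with sum $s$. The \emph{degree} $r$ is the largest number of disjoint maximal pairs, and $\om(\fa)$ is the vector left after deleting $r$ such pairs. We allow the empty vector, as the only element of $A_{-1}(0)$. The \emph{signature} is $\sigma(\fa)=(m)$ when $n$ is $0$ or $1$, and for larger $n$ it is:
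\[ \sigma(\fa)=\big(0^{r-1},\ s-\spr(\om(\fa)),\ \sigma(\om(\fa))\big). \]
Here the empty vector has empty signature, and the spread of a vector with fewer than two entries is its sum. The level sets of $\sigma$ are denoted $Q_n(d_0,\dots,d_k)$, where $k=\lfloor n/2\rfloor$.

Fix $s\geq1$. Given any $\fa\in A_n(m)$ with $n\geq-1$, set $a_{-1}=a_{n+1}=0$ and define:
\[ T_0=0,\qquad T_{i+1}=T_i+s-a_{i-1}-a_i\quad(0\leq i\leq n+1). \]
The last term is $T_{n+2}=(n+2)s-2m=\ell$. We call $\fa$ \emph{bounded} if the sequence $T=T(\fa)$ is weakly increasing. For $n\geq1$, this means that $\spr(\fa)\leq s$. The \emph{marks} of a bounded vector are the numbers $T_1,\dots,T_{n+1}$, viewed as a multiset in $[0,\ell]$.

\sse{Proposition}\label{basic}
Let $\fa,\fa'\in A_n(m)$ be bounded.

(1) The marks of $\fa$ determine $\fa$.

(2) There is an edge $\fa\to\fa'$ of color $i$ if and only if $T(\fa')=T(\fa)+e_i+e_{i+1}$.

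(3) The involution $\tau$ acts on marks by $x\mapsto\ell-x$.

(4) The sum of the marks is $2\rk(\fa)+s\binom{n+2}{2}-(2n+1)m$.

\begin{proof}
Sorting the marks recovers $T$, and the recursion then recovers $a_0,a_1,\dots$ in turn. Parts (2) and (4) follow from the formula:
\[ T_i=is-2(a_0+\dots+a_{i-2})-a_{i-1}. \]
Part (3) holds because $\tau$ reverses the list of differences $T_{i+1}-T_i$.
\end{proof}

\sse{Lemma}\label{insert}
Let $\fa$ be bounded.

(1) If $T_i=T_{i+1}$ with $1\leq i\leq n$, then deleting the entries $a_{i-1},a_i$ deletes these two marks.

(2) For any integer $x\in[0,\ell]$, we can insert two consecutive entries with sum $s$ so as to add two marks equal to $x$.

In both cases the result is bounded, and $\ell$ and the other marks are unchanged.

\begin{proof}
(1) We have $a_{i-1}+a_i=s$. The deletion replaces the three consecutive differences $s-a_{i-2}-a_{i-1}$, $0$, $s-a_i-a_{i+1}$ with the single difference $s-a_{i-2}-a_{i+1}$, which is their sum.

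(2) Choose $0\leq i\leq n+1$ with $T_i\leq x\leq T_{i+1}$, and let $y=a_{i-1}+x-T_i$. Then $0\leq y\leq s-a_i$. Inserting $(s-y,y)$ between $a_{i-1}$ and $a_i$ replaces the difference $T_{i+1}-T_i$ with the three differences $x-T_i$, $0$, $T_{i+1}-x$.
\end{proof}

From now on we write $n'=n-2r$ and $m'=m-rs$. The set $B$ consists of the bounded elements of $A_{n'}(m')$ with distinct marks, and the sequence $t$ of the introduction is $T(\fb)$.

For $\fa\in U(s,r)$, let $\de(\fa)$ be the partition in which a mark of multiplicity $c$ occurs $\lfloor c/2\rfloor$ times. In each of our lattices, let $z$ denote the rank minus half of the maximum rank.

\sse{Proposition}\label{bijection}
The map $(\om,\de):U(s,r)\to B\times L(r,\ell)$ is a $\tau$-equivariant bijection. The marks of $\fa$ consist of the marks of $\om(\fa)$ together with two copies of each part of $\de(\fa)$. Moreover:
\begin{equation}\label{rank}
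z(\fa)=z(\om(\fa))+z(\de(\fa)).
\end{equation}

\begin{proof}
A mark of multiplicity $c$ corresponds to a maximal run of $c-1$ overlapping maximal pairs, which contributes $\lfloor c/2\rfloor$ to the degree. So $\de(\fa)$ has $r$ parts. By Lemma \ref{insert}(1), the marks of $\om(\fa)$ are the marks of odd multiplicity in $\fa$, each taken once.

The map is therefore injective by Proposition \ref{basic}(1), surjective by Lemma \ref{insert}(2), and equivariant by Proposition \ref{basic}(3). The two sides of \eqref{rank} differ by a constant, by Proposition \ref{basic}(4). This constant is zero because $\tau$ changes the sign of both sides.
\end{proof}

\section{The exact structure theorem}\label{structure}

\begin{proof}[Proof of Theorem A]
Let $\fa\to\fa'$ be an edge of color $i$ in $U(s,r)$, with endpoints corresponding to $(\fb,\de)$ and $(\fb',\de')$. It raises the marks $x=T_i$ and $y=T_{i+1}$ of $\fa$ by one. If $x=y$, then no multiplicity changes parity. Hence $\fb'=\fb$ and one part of $\de$ increases by one, so the edge has type (V).

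Suppose that $x<y$. Since $T(\fa')$ is weakly increasing, we have $T_{i+2}>y$. So the only mark of $\fa$ in $(x,y]$ is a single copy of $y$. We raise the two marks one at a time and follow the sum of $\lfloor c/2\rfloor$ over all multiplicities $c$.

Raising $y$ increases this sum by one if $y+1$ has odd multiplicity, and otherwise leaves it unchanged. After this step the position $x+1$ is empty. Raising $x$ therefore decreases the sum by one if $x$ has even multiplicity, and otherwise leaves it unchanged. Since $\fa$ and $\fa'$ have the same degree, there are two cases.

(1) The multiplicity of $x$ is odd and that of $y+1$ is even. Then $\de'=\de$, and $x=t_j$ and $y=t_{j+1}$ are consecutive marks of $\fb$. We have $T(\fb')=t+e_j+e_{j+1}$, so $\fb\to\fb'$ is an edge of color $j$. There is no repeated mark in $(x,y]$, so our edge has type (H).

(2) The multiplicity of $x$ is even and that of $y+1$ is odd. Then $y=t_j$ and $y+1=t_{j+1}$ for some $1\leq j\leq n'$, and $x$ is the largest part of $\de$ which does not exceed $t_j$. In $\de'$, one part $x$ is replaced with $t_{j+1}$. In $\fb'$, the marks $t_j,t_{j+1}$ are replaced with $x,x+1$.

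We claim that $t_{j-1}<x$. If $j\geq2$, this holds because $t_{j-1}$ is a mark of odd multiplicity smaller than $y$. If $j=1$, then $x$ is the first mark of $\fb'$, so $x=s-b_0'\geq s-b_0'-b_1'>0$. It follows that:
\[ T(\fb')=t-(t_j-x)(e_j+e_{j+1}). \]
Hence $\fb'=\fb+(t_j-x)(e_{j-1}-e_j)$, and the edge has type (X).

Conversely, we show that each move in the theorem is an edge. For (X), we first check that the proposed vector $\fb'$ lies in $B$. Since $b_{j-1}+b_j=s-1$, we have:
\[ t_j-x<t_j-t_{j-1}=b_j+1-b_{j-2}. \]
So the entries of $\fb'$ are non-negative. The inequalities $t_{j-1}<x<x+1<t_{j+2}$ show that it is bounded with distinct marks.

Now sort the marks of the element corresponding to $(\fb,\de)$, and select two of them as follows.
\begin{itemize}
\item For (V), take the last two copies of the part being raised.
\item For (H), take the last copy of $t_j$ and the only copy of $t_{j+1}$.
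\item For (X), take the last copy of $x$ and the only copy of $t_j$.
\end{itemize}
In each case the two marks are adjacent in the list. Raising both by one leaves the list sorted and gives the marks of the proposed endpoint. By Proposition \ref{basic}(2), the move is an edge.
\end{proof}

We now restrict to a signature class $Q=Q_n(d_0,\dots,d_k)$. Let $s=d_0+\dots+d_k$ and $r=1+\min\{j\mid d_j>0\}$, and assume that $n-2r\geq1$. In the remaining cases $Q$ is a single fiber of $\om$. By the definition of the signature, $Q$ is the inverse image in $U(s,r)$ of:
\[ Q'=Q_{n-2r}(d_r,\dots,d_k), \]
and the elements of $Q'$ have spread $s-d_{r-1}$.

\sse{Corollary}\label{Q}
(1) The edges in $Q$ are the edges of types (V) and (X) which start in $Q$, together with the edges of type (H) which lie over edges in $Q'$.

(2) The map $\de$ weakly increases along every edge in $Q$.

(3) Suppose that $|Q'|>1$. Then $\om$ weakly increases along every edge in $Q$ if and only if $d_{r-1}\geq2$.

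\begin{proof}
(1) We only need to show that an edge of type (X) preserves the signature of $\fb$. The vectors $\fb+h(e_{j-1}-e_j)$ with $0\leq h\leq t_j-x$ lie in $B$, and they have spread $s-1$, attained at the entries $j-1$ and $j$. Compute their marks with $s-1$ in place of $s$. Passing from one vector to the next then moves two equal marks together. This preserves the degree and the image under $\om$, so it preserves the signature.

(2) This is visible in each of the three types.

(3) If $d_{r-1}\geq2$, then $t_{j+1}-t_j\geq2$ for all $\fb\in Q'$ and all $j$, so type (X) does not occur.

Suppose that $d_{r-1}=1$. The number $\ell'=(n'+2)(s-1)-2m'$ is positive. Otherwise all marks computed with $s-1$ would be zero, and $Q'$ would have only one element. By Theorem A, applied with spread $s-1$, the set $Q'$ contains an edge of type (V). Let $j$ be its color and $\fb$ its upper endpoint. Then $t_{j+1}=t_j+1$. The difference $t_j-t_{j-1}$ is at least one at the lower endpoint and increases along the edge, so it is at least two at $\fb$. Taking all parts of $\de$ equal to $t_j-1$, we obtain an edge of type (X), along which $\om$ strictly decreases.
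\end{proof}

\sse{Remark}
The class $Q_3(1,1)$ contains the following edge of type (X):
\[ (1,1,0,1)\to(1,0,1,1). \]
The marks change from $1,1,2,3$ to $1,2,3,3$, and $\om$ drops from $(0,1)$ to $(1,0)$. One maximal pair disappears while another is created. This possibility is omitted in the case $i=j+1$ at the end of the proof of the structure theorem in \cite{D2}.

The restriction to edges in part (3) is also necessary. For any $s\geq2$ we have $(s,0,0,1)<(1,0,0,s)$ in the induced order on $Q_3(s-1,1)$, and $\om$ reverses this relation.

\section{The spread and the Peck property}\label{peck}

We first state the facts about Jack polynomials that we need, all of which are in \cite[sections 2 and 3]{FJMM}. We work with symmetric polynomials in $x_1,\dots,x_m$ over $K=\bC(\beta)$. Write $M_\la$ for the monomial symmetric polynomial and $P_\la$ for the Jack polynomial, and set:
\[ p_1=\sum x_i,\qquad l_1=\sum x_i^2\partial_i,\qquad l_{-1}=\sum\partial_i. \]

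(J1) The Sekiguchi operator $S(u)$ sends $M_\la$ to a combination of those $M_\mu$ for which $\mu$ is dominated by $\la$. The coefficients lie in $\bC[u,\beta]$. The polynomial $P_\la$ equals $M_\la$ plus lower terms in dominance order, and it is an eigenvector of $S(u)$ with eigenvalue:
\[ c_\la(u,\beta)=\prod_{i=1}^m\big(u+\la_i+(m-i)\beta\big). \]

(J2) Both $p_1P_\la$ and $l_1P_\la$ are combinations of those $P_\mu$ for which $\mu$ is obtained by adding one box to $\la$.

(J3) Suppose that $\gcd(s+1,w)=1$, and let $\beta_0=-w/(s+1)$. If $\la_i-\la_{i+s}>w$ for $1\leq i\leq m-s$, then $P_\la$ has no pole at $\beta_0$. The complex span of all these specialized polynomials is stable under $p_1$, $l_1$ and $l_{-1}$ \cite[Theorem 3.1]{FJMM}.

The other Jack polynomials may have poles at $\beta_0$. To treat the complement of $X_{s,w}$, we will show that the projection onto their span has none. The following lemma adapts an argument from \cite[section 2.3]{FJMM}.

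\sse{Lemma}\label{separate}
Assume that $\gcd(s+1,w)=1$, and let $\la\in X_{s,w}$ and $\mu\in L(m,n)$. If $c_\la(u,\beta_0)=c_\mu(u,\beta_0)$ as polynomials in $u$, then $\la=\mu$.

\begin{proof}
Comparing roots, we find a permutation $\rho$ such that:
\[ \mu_i=\la_{\rho(i)}+(\rho(i)-i)\frac{w}{s+1}. \]
Coprimality forces $\rho(i)\equiv i$ modulo $s+1$. If $\rho$ is not the identity, choose $i$ with $\rho(i)>\rho(i+1)$. Then $\rho(i)-\rho(i+1)=c(s+1)-1\geq cs$ for some $c\geq1$. Since $\la\in X_{s,w}$, we get:
\[ \mu_i-\mu_{i+1}=\la_{\rho(i)}-\la_{\rho(i+1)}+cw\leq-c(w+1)+cw<0. \]
This is impossible for a partition.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $X=X_{s,w}$, and suppose first that $\gcd(s+1,w)=1$. Let $V=\bigoplus V_i$ be the space of complex symmetric polynomials of degree at most $n$ in each variable, graded by total degree. The operators
\[ E=np_1-l_1,\qquad F=l_{-1} \]
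preserve $V$, and $[E,F]$ acts on $V_i$ by $2i-mn$. So $V$ is an $\slt$-module. By (J1), the $P_\la$ with $\la\in L(m,n)$ form a basis of $V\otimes K$.

Let $I\subset V$ be spanned by the specializations at $\beta_0$ of the $P_\la$ with $\la\in X$. By triangularity, $I$ has dimension $|X|$ and is the intersection of $V$ with the space in (J3). Therefore $I$ is an $\slt$-submodule.

Let $\pi$ be the projection of $V\otimes K$ which kills $P_\la$ for $\la\in X$ and fixes $P_\mu$ for $\mu\notin X$. We claim that its matrix in the monomial basis has entries in the ring $R\subset K$ of functions regular at $\beta_0$. By Lemma \ref{separate}, we can choose $u\in\bC$ so that $c_\la(u,\beta)-c_\mu(u,\beta)$ is a unit in $R$ whenever $\la\in X$ and $\mu\in L(m,n)\setminus X$. The polynomials
\[ f(y)=\prod_{\la\in X}\big(y-c_\la(u,\beta)\big),\qquad g(y)=\prod_{\mu\in L(m,n)\setminus X}\big(y-c_\mu(u,\beta)\big) \]
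then satisfy $f_1f+g_1g=1$ for some $f_1,g_1\in R[y]$. Hence $\pi=(f_1f)(S(u))$, and the claim follows from (J1).

The specialization $\pi_0$ of $\pi$ is a degree-preserving projection of $V$. It has the same trace as $\pi$, and so the same rank. Since it kills $I$, its kernel is $I$. Now define:
\[ D=\pi E\pi+(1-\pi)E(1-\pi). \]
This operator is regular at $\beta_0$. Under the identification
\[ V=I\oplus\operatorname{im}\pi_0\simeq I\oplus V/I, \]
its specialization $D_0$ is the action of $E$ on the $\slt$-module $I\oplus V/I$. Consequently $D_0^{mn-2i}:V_i\to V_{mn-i}$ is invertible for each $i\leq mn/2$, and so $D^{mn-2i}$ is invertible in the same degrees over $K$.

By (J2), the nonzero entries of $E$ in the Jack basis correspond to edges of $L(m,n)$. The matrix of $D$ is obtained by erasing the entries for edges which join $X$ to its complement. Expand the determinant of $D^{mn-2i}$ by the Cauchy--Binet formula. A nonzero term gives subsets of the ranks $i,\dots,mn-i$, all of the same size, such that the minor of $D$ between any two consecutive subsets is nonzero. The first and last subsets are entire ranks. Each nonzero minor supplies a perfect matching. These matchings form disjoint saturated chains which cover ranks $i$ and $mn-i$, and each chain lies entirely in $X$ or entirely in its complement. Thus both sets are Peck.

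Now suppose that $d=\gcd(s+1,w)>1$, and take $m=s+1$ and $n\geq2w+3$. An element outside $X$ is uniquely of the form $\mu+(c,\dots,c)$, where $\mu\in L(s,w)$ is extended by one zero. For $mw\leq i\leq m(n-w)$, the number of such elements of rank $i$ is therefore:
\[ \#\{\mu\in L(s,w)\mid |\mu|\equiv i \pmod m\}. \]
This sequence is periodic over at least three periods, so it must be constant if it is unimodal. In that case the rank generating function
\[ \prod_{j=1}^s\frac{1-q^{w+j}}{1-q^j} \]
of $L(s,w)$ would vanish at every $m$-th root of unity other than $1$. But at a primitive $d$-th root of unity, its $j$-th factor tends to $(w+j)/j$ if $d$ divides $j$, and to $1$ otherwise. So the complement of $X$ is not rank-unimodal.
\end{proof}

\sse{Corollary}
(1) For each $s$, there is a decomposition of $L(m,n)$ into saturated chains which all meet rank $\lfloor mn/2\rfloor$, and each of which lies in $\{\spr\leq s\}$ or in $\{\spr>s\}$. If $mn$ is even, it can be chosen $\tau$-stable.

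(2) For $m\geq2$, every level set of $\la\mapsto\lfloor\frac12\min_i(\la_i-\la_{i+1})\rfloor$ is Peck.

\begin{proof}
(1) Let $S$ be either of the two sets. The Peck property gives injections $S_i\to S_{i+1}$ along edges for $i<mn/2$. Use these edges, together with the images under $\tau$ of those with $i+1\leq mn/2$.

(2) Subtracting $2d(m-i)$ from $\la_i$ identifies the partitions whose gaps are all at least $2d$ with $L(m,n-2d(m-1))$. This map preserves edges and the function $z$. It takes the $d$-th level set to the complement of $X_{1,1}$.
\end{proof}

\section{The degree and the failure of the Sperner property}\label{failure}

Throughout this section, $n'\in\{1,2\}$ and $m'\leq s-2$. Then $B$ is the whole of $A_{n'}(m')$, and every difference $t_{j+1}-t_j$ is at least $s-m'\geq2$. By Theorem A, only edges of type (H) join different fibers. When $r$ is large there are very few such edges, because all $r$ parts of $\de$ must avoid an interval.

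\begin{proof}[Proof of Theorem C(1)]
Let $r$ be even, $n=2r+1$ and $m=5r+2$. Then $U(5,r)=Q_n(0^{r-1},3,2)$ and $\ell=11$, and $B$ is the chain:
\[ (2,0)\to(1,1)\to(0,2). \]
For $\fb=(2,0)$ we have $t_1=3$ and $t_2=6$. So the first edge of $B$ lifts exactly when $\de$ has no part in $\{4,5,6\}$.

Let $N_i=|L(r,11)_i|$ and $h=11r/2$. By \eqref{rank} and the symmetry and unimodality of the $N_i$, the largest rank of $U(5,r)$ has $N_{h+1}+N_h+N_{h-1}$ elements. Consider the following elements:
\begin{itemize}
\item all $((2,0),\de)$ such that $|\de|=h$ and $\de$ has a part in $\{4,5,6\}$;
\item all $((1,1),\de)$ with $|\de|=h$, and all $((0,2),\de)$ with $|\de|=h-1$.
\end{itemize}
These two groups lie in consecutive ranks and no edge joins them, so their union is an antichain. Its size is $(N_h-H)+N_h+N_{h-1}$, where $H$ counts the partitions of rank $h$ with no part in $\{4,5,6\}$. It remains to find infinitely many $r$ for which $N_h-N_{h+1}>H$.

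A partition counted by $H$ is determined by the multiplicities of the seven values $2,3,7,8,9,10,11$. Hence $H\leq(r+1)^7$.

On the other hand, by the Cayley--Sylvester formula, $N_h-N_{h+1}$ is the dimension of the space of degree $r$ invariants of binary forms of degree $11$. The ring of these invariants has Krull dimension $9$; see \cite{Sp} for both classical facts. Choose nine algebraically independent homogeneous invariants. After taking powers, we may assume that they have the same even degree $e$. For $r=ce$, their monomials give:
\[ N_h-N_{h+1}\geq\binom{c+8}{8}. \]
This exceeds $(ce+1)^7$ for all large $c$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
We choose:
\[ r=\Big\lfloor\frac{n-1}{2}\Big\rfloor\geq120,\qquad s=\Big\lceil\frac{2m}{2r+1}\Big\rceil\geq4r+2. \]
From $(s-1)(r+\frac12)<m\leq s(r+\frac12)$ we obtain:
\[ \frac s4<m'\leq\frac s2,\qquad \ell=(n'+2)s-2m'\leq\frac{7s}2,\qquad \ell+r<4s. \]
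Let $U=U(s,r)$, and let $H$ be the total number of its edges of type (H). An edge of $B$ lifts only when $\de$ avoids a given set of $g\geq s-m'\geq s/2$ values in $[0,\ell]$. The proportion of such $\de$ is:
\[ \binom{r+\ell-g}{r}\Big/\binom{r+\ell}{r}=\prod_{i=1}^r\Big(1-\frac{g}{\ell+i}\Big)\leq\Big(\frac78\Big)^r. \]
Since $B$ has at most $n'|B|$ edges, it follows that:
\begin{equation}\label{few}
H\leq n'(7/8)^r|U|.
\end{equation}

The rank of a uniformly chosen element of $L(m',n')$ has variance $m'n'(m'+n'+1)/12$, by the product formula for the Gaussian polynomial. Using \eqref{rank} and the fact that $z(\de)$ has mean zero, we find:
\begin{equation}\label{variance}
\Sigma:=\sum_{\fa\in U}z(\fa)\,z(\om(\fa))=\frac{m'n'(m'+n'+1)}{12}|U|\geq\frac{n's^2}{192}|U|.
\end{equation}

Suppose that $U$ is Peck. Let $Z_y$ be the sum of $z(\om(\fa))$ over all $\fa\in U$ with $z(\fa)=y$. For $y>0$, there are disjoint saturated chains in $U$ which match the level $z=-y$ with the level $z=y$. Along these chains, $z(\om(\fa))$ increases by one at each edge of type (H) and is otherwise constant. Therefore $Z_y-Z_{-y}\leq H$.

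The largest value of $z$ on $U$ is $Y=(r\ell+m'n')/2$, and $Y+\frac12\leq2rs$. Hence:
\[ \Sigma=\sum_{0<y\leq Y}y\,(Z_y-Z_{-y})\leq\frac12\Big(Y+\frac12\Big)^2H\leq2r^2s^2H. \]
Together with \eqref{few} and \eqref{variance}, this gives:
\[ (8/7)^r\leq384\,r^2. \]
At $r=120$ the left side exceeds $3.8^{12}>9\cdot10^6$, while the right side is less than $6\cdot10^6$. The ratio $(8/7)^r/r^2$ is increasing for $r\geq120$, so we have a contradiction.

Thus $U$ is not Peck. A disjoint union of Peck subsets is Peck, so one of the signature classes in $U$ is not Peck either. For the same reason, neither set is a disjoint union of symmetric saturated chains.
\end{proof}

\sse{Remark}
In Theorem C(1) there are no partitions of spread at most $4$ once $r>2$, since $m>4(r+1)$. By Theorem B, the set of all partitions of spread exactly $5$ is then Peck. So in this example it is fixing the degree that destroys the Sperner property.

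\sse{Remark}
The parameter $\beta_0$ depends on $s$, so Theorem B treats one cut at a time. We have not decided whether every level set $\{\spr=s\}$ is Peck. The constant $241$ has not been optimized. Finally, all examples in Theorem C have $m>n$, and they do not settle whether the signature classes have symmetric chain decompositions when $m\leq n$.

\end{document}
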